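\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{latexsym}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\pf}{\noindent{\sc Proof:} }

\begin{document}

\title{Prescribing the Knots in a Spatial Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A graph is {\it adaptable} if every assignment of knot types to its cycles is realized by a single embedding in $S^3$. We solve the adaptability problem with linking numbers held fixed: the knots in every embedding of a graph can be changed at will, without changing any linking number, if and only if the graph has no $K_5$, $K_{3,3}$ or $D_4$ minor. In particular, every planar graph with no $D_4$ minor is adaptable. We also solve the unrestricted problem for series-parallel graphs, where there are exactly two forbidden minors. The unrestricted problem remains open for planar graphs having both $K_4$ and $D_4$ as minors.
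\end{abstract}

\tableofcontents

\section{Introduction} \label{S:intro}

When a graph is embedded in $S^3$, each of its cycles becomes a knot. These knots share edges, and so they need not be independent of one another. The best known instance is the theorem of Conway and Gordon that the cycles of $K_7$ cannot all be unknotted \cite{cg}. At the other extreme, Kinoshita \cite{ki} showed that the cycles of the graph $\theta_n$, which has two vertices joined by $n$ edges, can be given any knot types whatsoever. A graph with this property is called {\it adaptable}. Yamamoto \cite{yam} proved that $K_4$ is adaptable, and Yasuhara \cite{yas} used delta moves to find further examples.

This raises the problem of deciding which graphs are adaptable. By work of Motohashi and Taniyama \cite{mt}, they must be planar. Planarity is not enough \cite{ot}, and Taniyama and Yasuhara \cite{ty} found eight minor-minimal planar graphs which are not adaptable. Their paper also relates the knots and the linking numbers in any embedding of $D_4$, the 4-cycle with every edge doubled; a mod 2 version of this relation was found independently by Foisy \cite{fo}. To our knowledge, no characterization of the adaptable graphs is known.

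We give a complete answer when the linking numbers are prescribed along with the knots. We show that the cycles of a graph can be knotted arbitrarily, with the linking numbers of any given embedding, exactly when the graph has no $K_5$, $K_{3,3}$ or $D_4$ minor (Theorem \ref{T:main}). Thus a graph without these minors satisfies no theorem of Conway--Gordon type, for any knot invariant at all. When the linking numbers are free to vary, a $D_4$ minor need not be an obstruction, and we determine exactly which series-parallel graphs are adaptable (Theorem \ref{T:sp}). We do not settle the unrestricted problem in general. What is left is the case of planar graphs containing both $K_4$ and $D_4$ as minors.

Section \ref{S:adaptable} contains the definitions and the known obstructions. In Section \ref{S:tags} we reduce the construction of embeddings to a problem about ordering the cycles of a graph. In Section \ref{S:strong} we solve this ordering problem for planar graphs with no $D_4$ minor, with the help of a theorem of Ellingham, Marshall, Ozeki and Tsuchiya \cite{emot}. Section \ref{S:sp} treats series-parallel graphs.

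\section{Adaptable Graphs} \label{S:adaptable}

Our graphs are finite, and may have loops and multiple edges. A {\it cycle} is a subgraph homeomorphic to a circle, and we fix an orientation of each cycle. Embeddings are piecewise linear. A {\it knot assignment} for $G$ is a choice of an oriented knot type $K_\gamma$ for each cycle $\gamma$. An embedding $f:G\to S^3$ {\it realizes} the assignment if $f(\gamma)$ has type $K_\gamma$ for every $\gamma$.

\begin{defn}
A graph $G$ is {\bf adaptable} if every knot assignment is realized by some embedding. It is {\bf strongly adaptable} if, for every embedding $f$, every knot assignment is realized by an embedding in which each pair of disjoint cycles has the same linking number as in $f$.
\end{defn}

Suppose $H$ is obtained from $G$ by deleting and contracting edges. Then each cycle of $H$ comes from a unique cycle of $G$, and disjoint cycles come from disjoint cycles. An embedding of $G$ induces an embedding of $H$ with the corresponding knot types and linking numbers. So minors of adaptable graphs are adaptable. Also, since every cycle lies in a single block, a graph is adaptable if its blocks are.

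Let $D_n$ be the $n$-cycle with every edge doubled, and let $C_1,\dots,C_4$ be the 2-cycles of $D_4$ in cyclic order. Choose a preferred edge in each $C_i$, and give each of the sixteen 4-cycles the sign $+$ or $-$ according as it has an even or odd number of preferred edges. Let $a_2$ denote the second coefficient of the Conway polynomial, which is 0 for the unknot and 1 for the trefoil. For an embedding of $D_4$, let $\alpha$ be the signed sum of $a_2$ over the 4-cycles.

\begin{thm} \label{T:known}
{\rm (a) \cite{mt}} In any embedding of $K_5$ or $K_{3,3}$, the sum of $a_2$ over the Hamiltonian cycles, minus the sum of $a_2$ over the 4-cycles, equals $(L^2-1)/8$ for an odd integer $L$.

{\rm (b) \cite{ty}} In any embedding of $D_4$,
$$\alpha=\varepsilon\,\lk(C_1,C_3)\,\lk(C_2,C_4),$$
where $\varepsilon=\pm1$ depends only on the orientations and preferred edges.
\end{thm}

\noindent{\sc Remark:} Part (b) is often stated with absolute values. The sign can be read from the skein relation, by which a crossing change alters $a_2$ by the linking number of the smoothed link. By bilinearity, a crossing change between $C_1$ and $C_3$ which increases $\lk(C_1,C_3)$ by 1 alters $\alpha$ by a fixed sign times $\lk(C_2,C_4)$. The same holds with the two pairs exchanged, and all other crossing changes preserve $\alpha$.

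\begin{lem} \label{L:trefoil}
Say that an embedding {\bf isolates} a cycle $\gamma$ if $\gamma$ is a trefoil and all other cycles are unknotted. If $G$ is non-planar, it has a cycle which no embedding isolates. If $G$ has a $D_4$ minor, it has a cycle which no embedding with all linking numbers even isolates.
\end{lem}

\pf Take the cycle corresponding to a 4-cycle of a $K_5$, $K_{3,3}$ or $D_4$ minor. If it is isolated, Theorem \ref{T:known} gives either $(L^2-1)/8=-1$, which is impossible, or $\lk(C_1,C_3)\,\lk(C_2,C_4)=\pm1$. $\Box$

\section{Ordering the Cycles} \label{S:tags}

We will tie the required knots one cycle at a time, without disturbing the cycles already treated. The use of delta moves for this purpose goes back to Yasuhara \cite{yas}; see also \cite{ty}.

\begin{defn}
Suppose a family of cycles, or of paths, is listed in some order. A {\bf tag} for a member $\gamma$ is a set of edges of $\gamma$ which is not contained in any earlier member.
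\end{defn}

The first member may be given the empty tag.

We need the following facts about Habiro's $C_k$-moves \cite{ha}, for $k=2,3$. A $C_k$-move takes place in an arbitrarily thin neighborhood of a tree which meets the knot or graph only in its $k+1$ tips. It replaces the $k+1$ short arcs in this ball by a new tangle, and the old and new tangles become isotopic rel boundary when any one arc is deleted. For $k\geq2$ these moves preserve linking numbers. The $C_2$-move is the delta move, and any two oriented knots are related by delta moves \cite{ma, mn}. Two oriented knots are related by $C_3$-moves if and only if they have the same $a_2$ \cite{ha}.

\begin{lem} \label{L:move}
Let $f$ be an embedding of $G$, let $\tau$ be a set of edges of a cycle $\gamma$, and let $K$ be an oriented knot. Suppose that $|\tau|\leq3$, or that $|\tau|=4$ and $a_2(f(\gamma))=a_2(K)$. Then we can change $f$ so that $\gamma$ has type $K$, without changing any linking number, or the knot type of any cycle which does not contain $\tau$.
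\end{lem}

\pf Let $k=2$ in the first case and $k=3$ in the second. Some sequence of $C_k$-moves takes $f(\gamma)$ to $K$, and it is enough to carry out one such move.

Consider the tree of this move, ignoring for the moment the rest of the graph. By an ambient isotopy which slides $f(\gamma)$ along itself, we can move the tree so that its tips lie in the interiors of edges, with at least one tip on each edge of $\tau$. By general position, we may assume that the tree meets $f(G)$ only in its tips. Now perform the move in a thin neighborhood of the tree. It has the desired effect on $\gamma$. A cycle which omits an edge of $\tau$ omits one of the $k+1$ arcs, so its knot type is unchanged. $\Box$

\begin{prop} \label{P:tags}
If the cycles of $G$ can be ordered so that each has a tag with at most three edges, then $G$ is strongly adaptable.
\end{prop}

\pf Start from the given embedding, and apply Lemma \ref{L:move} to each cycle and its tag in turn. $\Box$

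\section{Strongly Adaptable Graphs} \label{S:strong}

We will show that Proposition \ref{P:tags} applies to every planar graph with no $D_4$ minor. For the induction, we need a statement about the cycles through specified edges.

A {\it weighting} $w$ of $G$ assigns a non-negative integer to each edge, and $|w|$ is the sum of the weights. A {\it $w$-cycle} is a cycle containing every edge of positive weight. Let $G^w$ be the graph obtained by replacing each edge $e$ of positive weight with a path of $w(e)$ double edges.

\begin{defn}
The pair $(G,w)$ is {\bf good} if the $w$-cycles can be ordered so that each has a tag with at most $3-|w|$ edges. (This holds vacuously if there are no $w$-cycles.)
\end{defn}

\begin{prop} \label{P:good}
If $G$ is planar and $G^w$ has no $D_4$ minor, then $(G,w)$ is good.
\end{prop}

The proof occupies the next two subsections. Throughout them, $(G,w)$ is a counterexample with as few edges as possible and no isolated vertices, and $S$ is the set of edges of positive weight.

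If $w(e)=0$, we write $w+e$ for the weighting obtained by giving $e$ weight 1. We will use the following observation.
\begin{itemize}
\item[$(*)$] If $(G-e,w)$ and $(G,w+e)$ are good, then so is $(G,w)$.
\end{itemize}
To see this, list the $w$-cycles avoiding $e$ first, then those containing $e$, and add $e$ to the tags of the latter.

\subsection{Reduction to 3-connected graphs} \label{SS:reduction}

A {\it series-parallel network} is a graph with two terminals which is built from single edges by series and parallel composition. We recall a theorem of Duffin \cite{du}. Suppose a loopless graph $N$ with terminals $u,v$ becomes a block when an edge $uv$ is added. Then either $N$ is a series-parallel network, or $N+uv$ has a $K_4$ minor in which $uv$ is an edge. In the second case, contracting the opposite edge of $K_4$ shows that $N$ has a minor consisting of a path of two double edges from $u$ to $v$.

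\begin{lem} \label{L:reduce}
The graph $G$ is simple and 3-connected, every weight is 0 or 1, and no two edges of $S$ share a vertex.
\end{lem}

\pf Since $(G,w)$ is not good, there is a $w$-cycle. Hence $|w|\leq3$, or this cycle would give a $D_4$ minor of $G^w$. It follows that there are at least two $w$-cycles. Every edge lies on a $w$-cycle, since otherwise we could delete it.

If $w\neq0$, this shows that $G$ is a block. If $w=0$ and $G$ has several blocks, then each block is good. We could then list the cycles block by block, replacing each empty tag by a single edge. So in either case $G$ is a block, and is not a single cycle. In particular it has no loops. It has no vertex of degree 2, since we could merge the two edges at such a vertex and add their weights.

Suppose $e$ and $e'$ are parallel edges. As there are two $w$-cycles, they cannot both be in $S$, so say $w(e')=0$.

If $w(e)>0$, then $e\cup e'$ is the only $w$-cycle containing $e'$, and $|w|=w(e)$. A second $w$-cycle provides a third path between the ends of $e$. This path and $e'$ give one more double edge in a minor of $G^w$, so $|w|\leq2$. We may therefore list the $w$-cycles of $G-e'$, followed by $e\cup e'$ with the tag $\{e'\}$. This is a contradiction.

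If $w(e)=0$, then $(G-e)^{w+e'}$ is isomorphic to $G^w$. So $(G-e',w)$ and $(G-e,w+e')$ are both good. List the $w$-cycles of $G-e'$, and then the $(w+e')$-cycles of $G-e$, adding $e'$ to their tags. If $w=0$, finish with $e\cup e'$ and the tag $\{e,e'\}$. Again this is a contradiction.

So $G$ is simple, with minimum degree at least 3. Now a series-parallel network with more than one edge has either a pair of parallel edges or a non-terminal vertex of degree 2. Hence, if two vertices separated $G$, neither side would be a series-parallel network. By Duffin's theorem, each side would have a minor consisting of a path of two double edges, and $G$ would have a $D_4$ minor. So $G$ is 3-connected. In the same way, for each edge $e$, the graph $G-e$ has a minor consisting of a path of two double edges between the ends of $e$. So $w(e)\leq1$.

Finally, if two edges of $S$ shared a vertex, a third edge at that vertex would lie on no $w$-cycle. $\Box$

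\subsection{The 3-connected graphs} \label{SS:3conn}

Following \cite{emot}, let $G_{n,r,s}$ consist of a path $v_1v_2\dots v_n$, called the {\it spine}, together with the edges $v_1v_{n-i}$ for $1\leq i\leq r$ and $v_nv_{1+j}$ for $1\leq j\leq s$. Let $G^+_{n,r,s}$ be this graph with the edge $v_1v_n$ added, and write $G^{(+)}_{n,r,s}$ for either one. We call the edges off the spine {\it chords}. Let $\mathcal G$ consist of the wheels $G^+_{n,1,n-3}$, for $n\geq4$, and the graphs $G^{(+)}_{n,r,s}$ with $r,s\geq2$ and $r+s\in\{n-2,n-1\}$.

Let $T$ be the graph obtained from the prism with triangles $abc$, $a'b'c'$ and edges $aa'$, $bb'$, $cc'$ by adding a vertex $z$ adjacent to $a$, $b$ and $c$.

\begin{thm} \label{T:emot}
{\rm \cite{emot}} A simple 3-connected planar graph with no $K_{2,4}$ minor is isomorphic to $T$ or to a member of $\mathcal G$.
\end{thm}

The graph $T$ is called $D$ in \cite{emot}. The other eight exceptional graphs in that paper are non-planar.

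\begin{lem} \label{L:dual}
The graph $G$ is isomorphic to $T$ or to a member of $\mathcal G$.
\end{lem}

\pf The dual of any plane embedding of $K_{2,4}$ is $D_4$, so Theorem \ref{T:emot} applies to the dual of $G$. Since $T$ and the wheels are self-dual, it is enough to check that the rest of $\mathcal G$ is closed under duality.

Draw the spine horizontally, with the chords at $v_1$ above it and the other chords below it. Let $U$ be the face $v_1\dots v_{n-r}$ and $W$ the face $v_{s+1}\dots v_n$. The edges dual to the chords form a path from $U$ to $W$ through all the faces, of which there are $r+s+1$ or $r+s+2$. The duals of the first $s$ edges of the spine join $U$ to the $s$ faces preceding $W$ on this path. The duals of the last $r$ edges join $W$ to the $r$ faces following $U$. If one edge of the spine remains, its dual joins $U$ to $W$. So the dual is in $\mathcal G$. $\Box$

\medskip

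A graph may be identified with a member of $\mathcal G$ in several ways, and so may have several spines.

\begin{lem} \label{L:spine}
If $G\in\mathcal G$, then every spine of $G$ contains an edge of $S$.
\end{lem}

\pf We first show that a cycle has at most three chords. Each chord meets $v_1$ or $v_n$. So a cycle with more than three has exactly two at $v_1$ and two others at $v_n$. The rest of the cycle consists of two disjoint subpaths of the spine, each joining some $v_i$ with $i\leq s+1$ to some $v_j$ with $j\geq n-r$. Since $n-r\geq s+1$, both subpaths contain $v_{s+1}$, which is impossible.

Now suppose $S$ consists of chords. Order the $w$-cycles by their number of chords. The spine is a spanning tree, so a cycle is determined by its chords. Hence the chords of a $w$-cycle which are not in $S$ form a tag, with at most $3-|w|$ edges. Then $(G,w)$ is good, a contradiction. $\Box$

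\medskip

To locate $S$, we need a way to recognize $D_4$ minors. A {\it chain} $(A,B,C;P)$ consists of three cycles and a path, such that $A\cap B$ and $B\cap C$ are paths (possibly single vertices), $A\cap C=\emptyset$, and $P$ joins a vertex of $A-B$ to a vertex of $C-B$ and is otherwise disjoint from the three cycles. Contracting $A\cap B$ and $B\cap C$ shows that doubling any edge of $P$ creates a $D_4$ minor.

\begin{lem} \label{L:exception}
If $G\in\mathcal G$, then $G$ can be identified with $G^{(+)}_{6,2,3}$ so that $v_2v_3\in S$ and no edge of $S$ meets $v_5$.
\end{lem}

\pf First suppose $G$ is a wheel. We get a spine from the rim by deleting any edge and adding the spoke at either of its ends. By Lemma \ref{L:reduce}, $S$ has at most one spoke. So by Lemma \ref{L:spine}, $S$ has two rim edges $e$ and $e'$, and they are disjoint.

If the rim has length at least 5, then one of the arcs between $e$ and $e'$ has at least two edges. The two triangles on this arc nearest to $e$, the doubled edge $e$, and the rest of the rim form a chain whose path contains $e'$. This is impossible. If the rim has length 4, then $S=\{e,e'\}$. In this case $G$ can be identified with $G_{5,2,2}$ so that $e$ and $e'$ are the chords $v_1v_4$ and $v_2v_5$, contrary to Lemma \ref{L:spine}.

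The only other member of $\mathcal G$ with $n\leq5$ is $G^+_{5,2,2}$, which is $K_5$ with the edge $v_2v_4$ removed. Up to symmetry, any set of disjoint edges in this graph is contained in $\{v_1v_4,v_2v_5\}$ or $\{v_1v_4,v_3v_5\}$. These are chords, which again contradicts Lemma \ref{L:spine}.

So $G=G^{(+)}_{n,r,s}$ with $n\geq6$ and $r,s\geq2$. Choose the identification so that the spine has as few edges of $S$ as possible. Let $t=\min(s,n-4)$, so that $t\geq2$. Then $G$ contains the chains
$$(v_nv_2v_3,\ \ v_1v_2v_nv_{n-1},\ \ v_1v_{n-2}v_{n-1};\ \ v_3v_4\dots v_{n-2}),$$
$$(v_nv_tv_{t+1},\ \ v_{t+1}v_{t+2}\dots v_n,\ \ v_1v_{n-2}v_{n-1};\ \ v_tv_{t-1}\dots v_1).$$
There is also a counterpart of the second chain with the spine reversed. These show that the only edges of the spine which can be in $S$ are $v_2v_3$ and $v_{n-2}v_{n-1}$. Reversing the spine if necessary, Lemma \ref{L:spine} gives $v_2v_3\in S$. The second chain then forces $t=2$.

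If $s=2$, the path $v_1v_2v_nv_{n-1}\dots v_3$ is another spine, as noted in \cite{emot}. It is obtained by exchanging $v_2v_3$ for $v_2v_n$, and $v_2v_n\notin S$ by Lemma \ref{L:reduce}. This contradicts our choice. So $(n,r,s)=(6,2,3)$.

We have already seen that $v_5v_6\notin S$. Since $r=2$, the same exchange at the other end of the spine shows that $v_4v_5\notin S$. Finally, the triangles $v_4v_5v_6$ and $v_3v_4v_6$, the doubled edge $v_2v_3$, and the path $v_5v_1v_2$ form a chain. So $v_1v_5\notin S$. $\Box$

\medskip

\noindent{\sc Proof of Proposition \ref{P:good}:} We first show directly that $(T,w')$ is good if $w'$ has weight 1 on $a'b'$, weight 1 on at most one edge of the triangle $abc$, and weight 0 elsewhere.

Let $Q$ be the complete graph on $a,b,c,z$. The edges in $Q$ of a cycle through $a'b'$ form either the empty set or a path with both ends in $\{a,b,c\}$, and they determine the cycle. Order these cycles by their number of edges in $Q$. Below, $(p,q,x)$ denotes a permutation of $(a,b,c)$.

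If $|w'|=1$, tag each cycle having at most two edges in $Q$ by those edges. Any other cycle meets $Q$ in a path $pqzx$, and it is the only cycle through $a'b'$ containing $\{pq,qz\}$. If $|w'|=2$, with $w'(pq)=1$, the possible paths are
$$pq,\quad pqx,\quad xpq,\quad pqzx,\quad xzpq.$$
These have the tags $\emptyset$, $\{qx\}$, $\{xp\}$, $\{qz\}$ and $\{zp\}$. This proves the claim.

Now suppose $G=T$. The chain $(zbc,\ bcc'b',\ a'b'c';\ zaa')$ and its images under symmetry show that $S$ lies in the triangles $abc$ and $a'b'c'$. It has at most one edge in each. If it has an edge in $a'b'c'$, we may take this to be $a'b'$, and the claim shows that $(G,w)$ is good. Otherwise the claim, the minimality of $G$, and $(*)$ with $e=a'b'$ show that $(G,w)$ is good.

The remaining case is that of Lemma \ref{L:exception}. The graph $G^+_{6,2,3}$ is obtained from $T$ by contracting $cc'$, with
$$(v_1,\dots,v_6)=(a,a',b',b,z,c).$$
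The edges of $S$ other than $a'b'$ avoid $a'$, $b'$ and $z$, so there is at most one, and it lies in $abc$. The $w$-cycles of $G$ therefore correspond to some of the cycles ordered in the claim. Their tags lie in $Q$, and so are still tags in $G$. Thus $(G,w)$ is good in every case, and there is no counterexample. $\Box$

\subsection{The characterization} \label{SS:main}

\begin{thm} \label{T:main}
For any graph $G$, the following are equivalent.
\begin{enumerate}
\item $G$ has no $K_5$, $K_{3,3}$ or $D_4$ minor.
\item The cycles of $G$ can be ordered so that each has a tag with at most three edges.
\item $G$ is strongly adaptable.
\item For each cycle $\gamma$, there is an embedding with all linking numbers even in which $\gamma$ is a trefoil and every other cycle is unknotted.
\end{enumerate}
\end{thm}

\pf Proposition \ref{P:good} with $w=0$ shows that (1) implies (2), and Proposition \ref{P:tags} shows that (2) implies (3). If (3) holds, then $G$ is planar by Lemma \ref{L:trefoil}. Starting from a planar embedding, whose linking numbers are all zero, we obtain (4). Lastly, (4) implies (1) by Lemma \ref{L:trefoil}. $\Box$

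\begin{cor} \label{C:planar}
Every planar graph with no $D_4$ minor is adaptable. In particular, a graph without two disjoint cycles is adaptable if and only if it is planar.
\end{cor}

\section{Adaptable Series-Parallel Graphs} \label{S:sp}

If we may choose the linking numbers, then the right-hand side of Theorem \ref{T:known}(b) can take any value. An obstruction arises only when several $D_4$ minors make incompatible demands. In this section we find all such obstructions for series-parallel graphs, by which we mean graphs with no $K_4$ minor. Let $D_4^+$ be the result of adding a third parallel edge to each of the adjacent 2-cycles $C_1$ and $C_2$ of $D_4$.

\begin{thm} \label{T:sp}
A graph with no $K_4$ minor is adaptable if and only if it has no $D_5$ or $D_4^+$ minor.
\end{thm}

Necessity follows quickly from Theorem \ref{T:known}, and we claim no novelty for it; compare \cite{ot, ty}.

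\begin{lem} \label{L:nonadapt}
The graphs $D_5$ and $D_4^+$ are not adaptable.
\end{lem}

\pf In $D_5$, delete one edge of the fifth 2-cycle and contract the other. The two choices give $D_4$ minors with the same $C_1,\dots,C_4$, and so with the same $|\alpha|$. But if an embedding isolates a 5-cycle, one value is 1 and the other is 0.

In $D_4^+$, call the two triples of edges $e_0,e_1,e_2$ and $e'_0,e'_1,e'_2$. For $i,j\in\{1,2\}$, let $\alpha_{ij}$ be the value of $\alpha$ on the copy of $D_4$ containing $e_0,e_i,e'_0,e'_j$. By Theorem \ref{T:known}(b), $|\alpha_{11}\alpha_{22}|=|\alpha_{12}\alpha_{21}|$. Assign trefoils to one 4-cycle through $e_1,e'_1$ and one through $e_2,e'_2$, and unknots to all other cycles. Then the left side is 1 and the right side is 0. $\Box$

\medskip

For the converse we need some terminology. An {\it ear} of a subgraph $H$ is a path whose two ends lie in $H$, but which has no edge or interior vertex in $H$. A {\it $k$-necklace} consists of a cycle $\gamma$ and $k$ internally disjoint ears, whose ends bound $k$ edge-disjoint arcs of $\gamma$. Each ear together with its arc forms a cycle, called a {\it bead}. Consecutive beads are joined by {\it strings}, which are subpaths of $\gamma$ and may be single vertices. Replacing any set of the arcs by their ears gives one of the $2^k$ {\it long cycles} of the necklace.

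A $k$-necklace contracts to $D_k$, so Theorem \ref{T:known}(b) applies to the beads and long cycles of a 4-necklace. In a plane graph, we call a necklace {\it facial} if each bead bounds a face.

\begin{lem} \label{L:order}
Let $G$ be a block with at least two edges and no $K_4$ minor. Then $G$ has a plane embedding, and an ordering of its cycles with tags, such that every cycle whose tag has $k\geq3$ edges is the last long cycle of a facial $k$-necklace.
\end{lem}

\pf Draw each series-parallel network with its terminals at the top and bottom. We claim that the paths between its terminals can be ordered and tagged so that the leftmost path comes first, with the empty tag, and the following holds. If the tag of $P$ has $k$ edges, then $P$ has $k$ internally disjoint ears, spanning edge-disjoint arcs of $P$, such that each ear and its arc bound a face. Moreover, replacing any non-empty set of these arcs by their ears gives an earlier path.

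For a single edge this is clear. For a series composition, use the lexicographic order, and take the unions of the tags and of the sets of ears. For a parallel composition with $A$ to the left of $B$, list the paths of $A$ and then those of $B$. Only the leftmost path of $B$ needs a new tag. We tag it by any one of its edges, and take the rightmost path of $A$ as its ear. This proves the claim. By reflection, the claim also holds with the rightmost path first.

By Duffin's theorem, $G$ is the parallel composition of an edge $e$ with a series-parallel network $N$. List first the cycles through $e$, with the order and tags of the paths of $N$. These have the required property.

Every other cycle has the form $P\cup Q$, where $P$ and $Q$ join the terminals of $A$ and $B$, for a unique parallel composition $A\|B$ in the construction of $N$. Take these compositions in order of decreasing number of edges. Within each, order the pairs $(P,Q)$ lexicographically, putting the leftmost path first in $A$ and the rightmost path first in $B$. Tag $P\cup Q$ by the union of the tags of $P$ and $Q$, after replacing an empty tag by any one edge of its path. This is a tag, because any cycle with edges in both $A$ and $B$ belongs to $A\|B$.

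If neither tag was empty, the ears of $P$ and $Q$ give the necklace. If both were empty, the new tag has only two edges. Suppose exactly one was empty, say that of $P$. Then $P$ is the leftmost path of $A$, and the face of $G$ to its left is bounded by $P$ and a path $P'$ outside $A\|B$. Use $P'$ as one more ear. The long cycles through $P'$ belong to larger compositions, so they come earlier. $\Box$

\medskip

We will use the following elementary fact. Suppose that three internally disjoint paths join $u$ to $v$ in a graph with no $K_4$ minor. Then no path avoiding $u$ and $v$ joins interior vertices of two of them. We call this the {\it three path property}.

\begin{lem} \label{L:private}
Suppose $G$ has no $K_4$, $D_5$ or $D_4^+$ minor. Then each 4-necklace in $G$ has a pair of opposite beads which is not a pair of opposite beads of any other 4-necklace.
\end{lem}

\pf Let $\Lambda$ have beads $C_1,\dots,C_4$, and let $X_i$ be the union of $C_i$ with its two strings. Suppose $C_1$ and $C_3$ are also opposite beads of a necklace $\Lambda'\neq\Lambda$. We claim that $\Lambda$ has an ear with both ends in $X_2$, or both in $X_4$.

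Some edge of $\Lambda'$ is not in $\Lambda$. Choose disjoint paths $P$ and $Q$ in $\Lambda'$ from $C_1$ to $C_3$, meeting these cycles only at their ends, with this edge in $P$. Then $P$ contains an ear $E$ of $\Lambda$.

Suppose an end of $E$ lies on $C_1$ but not in $X_2\cup X_4$. The other end is not on $C_1$. This contradicts the three path property for the two vertices where the strings meet $C_1$. The same holds for $C_3$, so both ends of $E$ are in $X_2\cup X_4$.

Suppose $E$ joins $u\in X_2$ to $v\in X_4$. Then $u$ and $v$ are joined by $E$, by a path in $\Lambda$ through $C_1$, and by a path in $\Lambda$ through $C_3$. We can choose these to be internally disjoint, with the last two containing the ends of $Q$. Since $Q$ avoids $u$ and $v$, this again contradicts the three path property. The claim follows.

If the lemma fails for $\Lambda$, the claim applies to both pairs of opposite beads. After renumbering, we have ears $E_1$ and $E_2$, where $E_i$ has both ends in $X_i$. Neither has both ends on one string, as that would give a $D_5$ minor. Now contract the four strings, so that $E_i$ becomes an ear with both ends on $C_i$. The contracted strings divide $C_i$ into two arcs, and by the three path property, one of these arcs contains both ends of $E_i$.

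If the interiors of $E_1$ and $E_2$ are disjoint, we obtain a $D_4^+$ minor. Otherwise, let $u,v$ be the ends of $E_2$, and let $x$ be an end of $E_1$ which is not on $C_2$. Then $u$ and $v$ are joined by $E_2$, by a subarc of $C_2$, and by a path around the necklace through $x$. A subpath of $E_1$ joins $x$ to the interior of $E_2$, contrary to the three path property. $\Box$

\begin{lem} \label{L:linking}
Let $G$ be a plane block. The linking numbers of the pairs of disjoint face boundaries of $G$ can be prescribed arbitrarily by an embedding in $S^3$.
\end{lem}

\pf Orient the edges. Given faces $F$ and $F'$ with disjoint boundaries, choose a path from $F$ to $F'$ in the dual graph, and let $c(e)\in\{0,\pm1\}$ be its intersection number with the edge $e$. Extend $c$ linearly to cycles. Then $c$ is $\pm1$ on $\partial F$ and $\partial F'$, and is 0 on every other face boundary.

In any embedding, make a crossing change of sign $c(e)c(e')$ between each pair of distinct edges $e,e'$ on which $c$ is non-zero. This changes the linking number of any disjoint cycles $\gamma$ and $\delta$ by $c(\gamma)c(\delta)$. So it changes $\lk(\partial F,\partial F')$ by $\pm1$, and does not affect any other pair of disjoint face boundaries. Using the opposite signs has the opposite effect, and the lemma follows by repeating these operations. $\Box$

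\medskip

\noindent{\sc Proof of Theorem \ref{T:sp}:} One direction is Lemma \ref{L:nonadapt}. For the other, we may assume $G$ is a block with at least two edges and no $K_4$, $D_5$ or $D_4^+$ minor. Fix a knot assignment, and order and tag the cycles as in Lemma \ref{L:order}. Since there is no $D_5$ minor, every tag has at most four edges.

Each cycle $\gamma$ with a tag of four edges is the last long cycle of a facial 4-necklace $\Lambda_\gamma$. In particular, these necklaces are distinct. Let $\alpha_\gamma$ be the signed sum of $a_2(K_\delta)$ over the long cycles $\delta$ of $\Lambda_\gamma$, and let $\varepsilon_\gamma$ be the corresponding sign in Theorem \ref{T:known}(b).

In each $\Lambda_\gamma$, select one pair of opposite beads as in Lemma \ref{L:private}. By Lemma \ref{L:linking}, there is an embedding in which the pair selected in $\Lambda_\gamma$ has linking number $\varepsilon_\gamma\alpha_\gamma$, for every $\gamma$, and all other pairs of disjoint face boundaries have linking number 1. The remaining pair of opposite beads of $\Lambda_\gamma$ was not selected in any necklace, so it has linking number 1. Hence $\alpha=\alpha_\gamma$ on $\Lambda_\gamma$, in every embedding with these linking numbers.

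Now treat the cycles in order, using Lemma \ref{L:move}, which preserves the linking numbers and the earlier knots. A cycle with a tag of at most three edges can be given its assigned type. When we reach a cycle $\gamma$ with a tag of four edges, the other fifteen long cycles of $\Lambda_\gamma$ already have their assigned types. The equation $\alpha=\alpha_\gamma$ then says that $\gamma$ has the same $a_2$ as $K_\gamma$, so Lemma \ref{L:move} applies here too. The final embedding realizes the assignment. $\Box$

\medskip

For example, $D_4$ is adaptable but not strongly adaptable. Combining Corollary \ref{C:planar} with Theorem \ref{T:sp}, we obtain the following restriction on the forbidden minors for adaptability.

\begin{cor}
Apart from $K_5$, $K_{3,3}$, $D_5$ and $D_4^+$, every minor-minimal non-adaptable graph is a planar block having both $K_4$ and $D_4$ as minors.
\end{cor}

We do not know the complete list of these remaining graphs. Once $K_4$ minors are allowed, the cycles which give adjacent 2-cycles of a $D_4$ minor can share an edge. Such a minor does not come from a necklace, and the proofs of Lemmas \ref{L:order} and \ref{L:private} do not apply to it.

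\end{document}
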